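\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{The critical exponent for convexity of integral means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the exponents $p$ for which the integral mean $M_p(r,f)$ is convex in $r$ for every function $f$ analytic in the unit disk. This solves a problem going back to Beckenbach, Gustin and Shniad. The exponents form an interval $(0,p_*]$, where $p_*\in[5,5.56)$ is given by the first two zeros of a hypergeometric function.
\end{abstract}
\maketitle

\section{Introduction}

In their paper on the mean modulus of an analytic function (\cite{BGS}), Beckenbach, Gustin and Shniad considered the question of when
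$$M_p(r,f)=\bigg(\frac1{2\pi}\int_0^{2\pi}|f(re^{i\theta})|^p\,d\theta\bigg)^{1/p},\qquad 0\le r<1,$$
is a convex function of $r$. Here $f$ is analytic in the unit disk $\D$. Hardy (\cite{HARDY}) had shown that $\log M_p$ is always convex in $\log r$, but convexity in $r$ itself depends on $p$. Call $p>0$ \emph{good} if it holds for every $f$. Parseval's formula shows that $2$ is good, while $M_\infty(r,\frac{z+a}{1+az})=\frac{r+a}{1+ar}$ is strictly concave for $0<a<1$.

In \cite{BGS}, convexity was obtained for small $p$ under a restriction on the number of zeros. Shniad (\cite{SHNIAD1}, \cite{SHNIAD2}) proved that $4$ is good and that the good exponents are bounded; the best bound known to us is his $5.66$. (These statements are quoted from memory and are not used below.) As far as we know, it has remained open whether any $p>4$ is good and whether the good exponents form an interval. We answer both questions and identify the endpoint.

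For $\kappa\ge1$ and $0<x<1$, let $\beta_1(\kappa,x)<\beta_2(\kappa,x)$ be the two smallest real zeros of the entire function
$$\beta\mapsto G_\kappa(\beta,x)=\frac{{}_2F_1(\kappa,-\beta;\kappa-\beta;x)}{\Gamma(\kappa-\beta)}=\sum_{n\ge0}\frac{(\kappa)_n(-\beta)_n}{n!\,\Gamma(\kappa-\beta+n)}\,x^n.$$

\begin{theorem}
There is a number $p_*$, $5\le p_*<5.56$, with the following properties.
\begin{itemize}
\item The function $r\mapsto M_p(r,f)$ is convex for every $f$ analytic in $\D$ if and only if $0<p\le p_*$.
\item For $4<p\le5.6$, we have $p\le p_*$ if and only if the zeros $\beta_i=\beta_i(\frac p2-1,x)$ satisfy
\begin{equation}\label{crit}
\Big(\beta_1+\beta_2-\frac12\Big)^2\ge4\Big(1-\frac1p\Big)\beta_1\beta_2\qquad\text{for all }0<x<1.
\end{equation}
\end{itemize}
\end{theorem}

No novelty is claimed for the elementary range $p\le4$. An immediate consequence is a Schwarz lemma for Hardy spaces.

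\begin{corollary}
If $0<p\le p_*$ and $f\in H^p$, then
$$M_p(r,f)\le(1-r)|f(0)|+r\|f\|_{H^p},\qquad 0\le r<1.$$
\end{corollary}

\section{The method and the proof of the main result}

We reduce the problem to minimizing a quadratic form over the nonlinear class of powers $f^{p/2}$. We then show that a minimizer has exactly one zero, which makes it explicit.

Two tools come from elsewhere. One is the convexity in $r^2$ of $M_q^q(r,f)$ for $q\ge2$ (\cite{PAVLOVIC}, \cite[Lemma 1]{MEL}). The other is the gap property of the Lax operator of the Benjamin--Ono equation (\cite{GK}). We reprove both in the form needed. We also use the following theorem (\cite{CAUGHRAN}, \cite{VS}): \emph{if $h'\in H^2$, then the singular inner factor of $h$ divides $h'$.}

Integrals with no indicated domain are taken over the unit circle $\T$ with normalized arc length, and $\|\cdot\|$ is the norm of $L^2(\T)$. We write $\cE(\chi)=\int_\D|\chi'|^2dA$, with $dA$ the normalized area. Let $D=z\frac{d}{dz}$, which acts on circles as $-i\partial_\theta$, and let $\Lambda$ be the Fourier multiplier $|n|$. Put $B_a=\frac{z-a}{1-\bar az}$, and let $P_a=|B_a'|$ on $\T$ be the Poisson kernel. Finally,
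$$\nu=p/2,\qquad\kappa=\nu-1,\qquad g=f^\nu,\qquad w=Dg/g.$$
The function $g$ may be multivalued, but $|g|$ and $w$ are not.

Let $\Phi(s)=M_p^p(e^s,f)$. By the Hardy--Stein identity, $\Phi'$ is locally absolutely continuous. On a circle free of zeros, $\Phi'=2\mu\Phi$ and $\Phi''=4(V+\mu^2)\Phi$. Here $\mu$, which is real, and $V$ are the mean and the variance of $w$ for the probability measure proportional to $|g|^2d\theta$. Hence $p$ is good exactly when, for all $f$ and all such circles,
\begin{equation}\label{var}
V\ge\frac\mu2-\frac{\mu^2}p.
\end{equation}

\begin{lemma}\label{easy}
If \eqref{var} fails, then $f(0)\ne0$ and $V\ge\frac14$. Every $p\le4$ is good, and no $p\ge5.559$ is good.
\end{lemma}

\begin{proof}
Failure gives $0<\mu<\nu$, whereas $f(0)=0$ gives $\mu\ge\nu$. Suppose that $V<\frac14$. Along the circle, $u=e^{-i\mu\theta}g$ satisfies $\int|u'|^2=V\int|u|^2$. Its argument increases by $2\pi\alpha$, where $\alpha=N\nu-\mu$ and $N$ is the number of zeros of $f$ inside.

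If $|\alpha|\ge\frac12$, dividing the argument by $2|\alpha|$ produces an antiperiodic function with no larger energy, so $V\ge\frac14$. Thus $|\alpha|<\frac12$. The frequencies of $u$ lie in $\alpha+\mathbb Z$ and have mean zero, so
$$V\ge|\alpha|(1-|\alpha|)\ge\tfrac12\min(\mu,\nu-\mu)\ge\frac\mu2-\frac{\mu^2}p,$$
a contradiction. The right side of \eqref{var} is at most $p/16$, so every $p\le4$ is good.

Now take the zero-free function $g=(1-z)^{7/4}\exp\big(-\frac1{10}\frac{1+z}{1-z}\big)$, for which $g'\in H^2$. On $\T$,
$$w=\tfrac78-\tfrac{7i}8\cot\tfrac\theta2+\tfrac1{20}\sin^{-2}\tfrac\theta2.$$
The means of $\sin^{-2}\frac\theta2$ and $\sin^{-4}\frac\theta2$ are $\frac75$ and $\frac{21}5$, so $\mu=0.945$ and $V=0.31185$. Hence \eqref{var} fails on nearby circles when $p\ge5.559$.
\end{proof}

From now on $4<p\le5.6$. For real $b$ put
$$\ell_p(b)=b^2-\frac p{p-1}\Big(b-\frac14\Big)^2=\frac p{16}-\frac{(b-p/4)^2}{p-1}.$$
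Then
\begin{equation}\label{lin}
V+(\mu-b)^2-\ell_p(b)=V-\frac\mu2+\frac{\mu^2}p+\frac{p-1}p\Big(\mu-\frac{p(b-\frac14)}{p-1}\Big)^2.
\end{equation}
So $p$ is good if and only if $V+(\mu-b)^2\ge\ell_p(b)$ for all $f$ and $b$.

For a pair $\beta_1<\beta_2$ we always write $b=(\beta_1+\beta_2)/2$ and $\delta=\beta_2-\beta_1$. The inequality in \eqref{crit} then reads $\delta^2/4\ge\ell_p(b)$. Direct computation shows that $\ell_p(b)\ge\frac14$ implies $0<b<\kappa+0.28$, and that
\begin{equation}\label{range}
\tfrac14\le\delta^2/4<\ell_p(b)\quad\Longrightarrow\quad 0<\beta_1<1.6,\quad1\le\delta<2.
\end{equation}

Given $g$ and such a pair, define
$$\phi_1=\frac{(D-\beta_2)g}\delta,\qquad\phi_2=\frac{(D-\beta_1)g}\delta,\qquad F=(D-\beta_1)\phi_1=(D-\beta_2)\phi_2.$$
Then $g=\phi_2-\phi_1$, and with $W_i=D\phi_i/\phi_i$,
\begin{equation}\label{ric}
Dw=(w-\beta_2)(W_1-w)=(w-\beta_1)(W_2-w).
\end{equation}
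The points where $w=\beta_2$, respectively $w=\beta_1$, will be called the \emph{extra zeros} of $\phi_1$, respectively $\phi_2$. Let $\rho_i=|\phi_i|^2$ on $\T$, let $\omega_i$ be its Poisson integral, and put
$$A_i=-z\partial_z\omega_i,\qquad j=\tfrac\delta2(\rho_2-\rho_1),\qquad H=\tfrac\delta2(\omega_2-\omega_1),\qquad k=-2z\partial_zH.$$
On $\T$ we have $j=|g|^2(\Re w-b)$ and $2A_i=-\Lambda\rho_i+i\partial_\theta\rho_i$.

We call $g$ \emph{stationary} if the following conditions hold:
\begin{itemize}
\item $|g|$ is single-valued and $g(0)\ne0$;
\item $g$ is analytic on $\overline\D$, except for finitely many branch points in $\D$, which are zeros of real order at least $2$;
\item $\overline F\phi_i=A_i$ on $\T$ for $i=1,2$.
\end{itemize}

We need two forms of Green's formula. Let $\cD[\chi](\zeta)=\int_\D P_z(\zeta)|\chi'(z)|^2dA(z)$, the local Dirichlet integral of \cite{RS}. If $\cE(\chi)<\infty$, then in the sense of distributions
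\begin{equation}\label{green1}
\lim_{r\to1}\Re(\bar\chi D\chi)(r\zeta)=\cD[\chi]+\tfrac12\Lambda|\chi|^2.
\end{equation}
If $\eta$ is analytic on $\overline\D$, then
\begin{equation}\label{green2}
\int\rho_i\Re(\bar\eta D\eta)-\frac12\int|\eta|^2\Lambda\rho_i=\int_\D\omega_i|\eta'|^2dA.
\end{equation}

\begin{lemma}\label{reg}
If $p$ is not good, there are $\beta_1,\beta_2$ with $\frac14\le\delta^2/4<\ell_p(b)$ and a stationary $g=f^\nu$. Moreover, $k$ vanishes at the zeros of $f$ in $\D$, with multiplicity.
\end{lemma}

\begin{proof}
Consider all analytic $f\not\equiv0$ for which $|Dg|$ has bounded $L^2$ means. The functions $|(D-c)g|=|f|^{\nu-1}|\nu Df-cf|$ are logarithmically subharmonic. Hence they have $L^2$ nontangential limits and maximal functions. Also $g$ is bounded and $(f^3)'\in H^2$. So $f$ is continuous on $\overline\D$, and $E=\{\zeta\in\T:f(\zeta)=0\}$ is a closed null set.

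Let $\lambda=\inf\|(D-b)g\|^2/\|g\|^2$, with $b$ chosen so that $\lambda<\ell_p(b)$. The infimum is attained. Indeed, a normalized minimizing sequence is a normal family, its functions $\Phi$ have uniformly bounded derivatives, and the means of $|(D-b)g|^2$ increase with $r$.

Fix a minimizer. By \eqref{lin} and Lemma \ref{easy}, $f(0)\neq0$ and $\lambda\ge\frac14$. Put $\beta_{1,2}=b\mp\sqrt\lambda$ and
$$X=(D-b)g,\qquad q=|X|^2-\lambda|g|^2,\qquad Q(g)=\int q.$$
Then $Q\ge0$ on the whole class, and $Q(g)=0$. Since $\beta_1>0$ and $g(0)\ne0$, we have $F\not\equiv0$.

\emph{Step 1: multiplicative variations.} Replace $f$ by $f(1+\epsilon h)$ with $\epsilon\in\mathbb C$. Here $h$ is a polynomial, or $h=(z-a)^{-l}$, where $a$ is a zero of $f$ of order at least $l$. We find that the distribution $q-D(g\overline X)$ on $\T$ annihilates all these $h$. Its imaginary part is $\partial_\theta j$. Therefore it is the boundary value of $k$, and $k$ vanishes at the zeros of $f$ with multiplicity.

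On interior circles, $q-D(g\overline X)=\delta g\overline F$. So on $\T\setminus E$ the functions $F$ and $\overline{k/(\delta g)}$ have the same boundary values in $W^{-1,2}_{\rm loc}$. By Painlev\'e's theorem, $F$ continues across $\T\setminus E$ by
\begin{equation}\label{refl}
F(z)=\overline{(k/\delta g)(1/\bar z)}.
\end{equation}
Since $(D-\beta_1)(D-\beta_2)g=\delta F$, the function $g$ continues as well.

\emph{Step 2: variations of the variable.} Let $\xi$ be a polynomial with $u=\Re\xi>0$ on $\overline\D$. Put $\varphi_t=ze^{-t\xi}$ and $g_t=e^{tb\xi}\,g\circ\varphi_t$ for small $t>0$. Then
$$(D-b)g_t=e^{tb\xi}(1-tD\xi)\,X\circ\varphi_t.$$
Let $N_t$ be the Nevanlinna counting function of $\varphi_t$. The quotient $(\log\frac1{|z|}-N_t)/t$ is nonnegative, bounded, and tends to $u$. So for $\chi=X$ and $\chi=g$ the Littlewood--Paley formula gives
$$\frac1t\int\big(|\chi|^2-|\chi\circ\varphi_t|^2\big)\longrightarrow2\int_\D u|\chi'|^2dA\le\infty.$$
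As $Q(g_t)\ge0$, we obtain $\cE(X)<\infty$ and
$$\cD[X]-\lambda\cD[g]+\Lambda|X|^2-bq\le0.$$

Put $\sigma_i=\beta_i\rho_i-\Lambda\rho_i-\cD[\phi_i]$. We have $X=\frac\delta2(\phi_1+\phi_2)$. By the parallelogram law and \eqref{green1} for $\chi=g$, the left side above equals $-\frac{\delta^2}2(\sigma_1+\sigma_2)$. By \eqref{green1} again,
\begin{equation}\label{defect}
\lim_{r\to1}\Re(\overline F\phi_i)=-\sigma_i-\tfrac12\Lambda\rho_i.
\end{equation}
Subtracting these two identities and using Step 1 gives $\sigma_1=\sigma_2$. So $\sigma_i$ is a nonnegative measure and $\Lambda\rho_i$ is a finite measure. Consequently $A_i,k\in H^s$ for $s<1$.

Let $B$ be the Blaschke factor of $f$. The theorem on singular factors, applied to $f^3$, shows that $Bw$ is in the Smirnov class. Hence so is
$$Z=\delta^{-2}k(w-\beta_2)-A_1.$$
On $\T\setminus E$ we have $Z=\overline F\phi_1-A_1$. This is real, and by \eqref{defect} it is the density of $-\sigma_1$. Thus $Z\in H^1$ has real boundary values and $Z(0)=0$, so $Z\equiv0$. We conclude that
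\begin{equation}\label{EL}
\delta^2A_1=k(w-\beta_2),\quad\delta^2A_2=k(w-\beta_1)\quad\text{in }\D,
\end{equation}
and that $\overline F\phi_i=A_i$ and $\sigma_i=0$ on $\T\setminus E$.

\emph{Step 3: two consequences.} The facts in this step also hold for every stationary function when $\beta_1>0$. In that case \eqref{EL} holds, $\sigma_i=0$, and $\T\setminus E$ is replaced by $\T$.

First, on $\T\setminus E$,
\begin{equation}\label{pos}
2\Re A_i+\beta_i\rho_i=\rho_i(2\Re W_i-\beta_i)=\cD[\phi_i]\ge c_0>0.
\end{equation}
The lower bound holds because $\phi_i$ is not constant: otherwise $0=A_i=-\beta_i\rho_i$, contrary to $\phi_i(0)\ne0$. Since $A_i=\overline F\phi_i$, it follows that $\phi_i\ne0$ on $\T\setminus E$.

Second, let $c_1,\dots,c_n\in\D$ be extra zeros of $\phi_i$, possibly repeated according to multiplicity. Put $\chi=\phi_i/\prod(z-c_l)$ and $\eta=\prod(1-\bar c_lz)^{-1}$. By \eqref{EL}, $A_i$ vanishes at these points, so $\int|\eta|^2\Lambda\rho_i=0$. On $\T$ we have $\chi=z^{-n}\bar\eta\phi_i$. Therefore \eqref{defect}, \eqref{green2} and $\sigma_i\ge0$ give
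\begin{equation}\label{div}
\cE(\chi)\le(\beta_i-n)\|\chi\|^2-\int_\D\omega_i|\eta'|^2dA.
\end{equation}
For one zero $c$, the last integral is $\frac{|c|^2\omega_i(c)}{(1-|c|^2)^2}$ and $\|\chi\|^2=\frac{\omega_i(c)}{1-|c|^2}$. Thus
\begin{equation}\label{div1}
0\le\cE(\chi)\le\Big(\beta_i-\frac1{1-|c|^2}\Big)\|\chi\|^2.
\end{equation}

\emph{Step 4: $f$ has finitely many zeros in $\overline\D$.} We may assume that $E\neq\emptyset$. Consider $v=|z^{-\beta_2}g|$ on $\overline\D\setminus\{0\}$. Components of $\{v<t\}$ can merge at a level $t>0$ only at points of two kinds:
\begin{itemize}
\item critical points of $v$, that is, extra zeros of $\phi_1$;
\item local maxima of $|g|$ on $\T$ at which $\partial_rv<0$.
\end{itemize}
By \eqref{pos} and \eqref{div1}, there are finitely many points of the first kind.

At a point of the second kind, $w$ is real, $w<\beta_2$ and $\Re Dw\ge0$. Then \eqref{ric} and \eqref{pos} give $0<\Re W_1\le w<\beta_2$. Hence $\rho_1\ge c_0/(2\beta_2)$ and $|g|\ge\delta|\phi_1|/\beta_2$ there.

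So no merging takes place at or below some level $t_0>0$. The zero set of $v$ is compact and totally disconnected. Any two of its points therefore lie in different components of $\{v<t\}$ for small $t$, and hence for $t=t_0$. By compactness the zero set is finite.

\emph{Step 5: $g$ is analytic at the points of $E$.} Say $1\in E$, and put $y=\frac{1+z}{1-z}$. Write $g=S\tilde g$, where $S=e^{-ty}$, $t\ge0$, accounts for the singular mass at $1$. Then $\Psi=F/S$ is analytic in a punctured neighbourhood of $1$. Outside $\D$ it equals $\overline{(k/\delta\tilde g)(1/\bar z)}$, by \eqref{refl}. We have three growth estimates:
\begin{itemize}
\item $\Psi=O(|y|^4)$ for $\Re y\ge1$, by Cauchy's estimates;
\item $\log^+|\Psi|=o(|y|)$ on rays in $\Re y<0$, since $k/\tilde g$ is of Smirnov class near $1$;
\item $\log^+|\Psi|=O(|y|^2)$, since $\log^+|\Psi|$ is subharmonic and area integrable near $z=1$.
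\end{itemize}
Apply the Phragm\'en--Lindel\"of principle first in narrow sectors, and then in $\Re y\le1$. It shows that $\Psi$ grows at most polynomially. Thus $\Psi\sim c(1-z)^l$ with $c\ne0$ and $l\in\mathbb Z$.

Recall that $F$ is square integrable over $\D$. If $t=0$, this forces $l\ge0$, so $F$ and $g$ are analytic at $1$.

Suppose that $t>0$. Then square integrability gives $l\ge-1$. Integrate $(D-\beta_1)\phi_1=F$ and $(D-\beta_2)g=\delta\phi_1$ along horizontal rays in the $y$-plane. As $z\to1$ in $\overline\D$, we get
$$\phi_1\sim-\frac c{2t}S(1-z)^{l+2},\qquad g\sim\frac{\delta c}{4t^2}S(1-z)^{l+4}.$$
If $l\ge0$, then $A_1$ and $\rho_1$ tend to $0$ along $\T$, contrary to \eqref{pos}. So $l=-1$. Then $j=O(|1-z|^4)$, and
$$k(z)=\delta\tilde g(z)\overline{\Psi(1/\bar z)}\sim-\frac{\delta^2|c|^2}{4t^2}(1-z)^2.$$
As $r\partial_rH=-\Re k$ and $H(1)=0$, we have $H(a)\sim-C(1-a)^3$ as $a\uparrow1$, with $C>0$. In particular $\int j|1-z|^{-2}=\lim H(a)/(1-a^2)=0$.

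Now trade part of the singular mass for a zero. The function $g_a=gB_a^\nu e^{sy}$, with $s=\nu(1-a^2)/(2a)<t$, belongs to our class. It has the same modulus as $g$ on $\T$, while $w$ is changed there by
$$e_a=\nu P_a-\frac{2s}{|1-z|^2}=-\frac{2s(1-a)^2}{|1-z|^2|z-a|^2}.$$
Hence, for $a$ near $1$,
$$Q(g_a)=2\int je_a+\int|g|^2e_a^2=2\nu H(a)+O((1-a)^5)<0.$$
This contradiction shows that $t=0$. By continuity $\overline F\phi_i=A_i$ on all of $\T$, so $g$ is stationary.
\end{proof}

\begin{lemma}\label{count}
Let $g$ be stationary, with $0<\beta_1<1.6$ and $1\le\delta<2$.
\begin{itemize}
\item[(a)] If all zeros of $g$ in $\D$ have order at least $2$, then $\phi_1$ has no extra zeros.
\item[(b)] If $\phi_1$ has no extra zeros, then $g$ vanishes at no more than one point of $\overline\D$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $c$ be an extra zero, and normalize $\chi=\phi_1/(z-c)$ by $\|\chi\|=1$. By \eqref{div1},
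$$\cE(\chi)\le\epsilon:=\beta_1-\frac1{1-|c|^2}<0.6,$$
and $\beta_1>1$ because $c\ne0$. Put $m(t)=\int|\chi(\sqrt t\,\zeta)|^2$. The zeros of $\chi$ have order at least $1$, so $|\chi'|^2$ is subharmonic. Since $m'(t)$ is the average of $|\chi'|^2$ over $|z|^2<t$, the function $m$ is convex; this is the argument of \cite{PAVLOVIC} and \cite{MEL}. Consequently $m'\le\epsilon$ and $|\chi(0)|^2\ge R^2:=1-\epsilon$.

Every zero $a$ of $\chi$ satisfies $|\chi(0)|\le|a|$. Hence $\chi$, and with it $g$, has no zeros in $|z|<R$. The Dirichlet integral of $\chi$ over this disk is at most $\epsilon R^2$, so
$$|\chi(z)-\chi(0)|^2\le\epsilon R^2\log\frac1{1-|z|^2/R^2}.$$
As $e^{-1/\epsilon}\le0.6\epsilon^2$, it follows that
\begin{equation}\label{half}
\Re\big(\chi(z)/\chi(0)\big)>0\quad\text{for }|z|^2<r_0^2:=1-\epsilon-0.6\epsilon^2.
\end{equation}
Next, $(\beta_1-1)(\beta_1-\epsilon)\le1-0.6\epsilon$ and $\beta_1^2<\beta_1+1\le\beta_2$. Therefore
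$$|c|^2=\frac{\beta_1-1}{\beta_1}\Big(1-\frac\epsilon{(\beta_1-1)(\beta_1-\epsilon)}\Big)<\Big(\frac{\beta_1}{\beta_1+1}\Big)^2r_0^2\le\Big(1-\frac1{\beta_2}\Big)^2r_0^2.$$
So there is $r\in(|c|,r_0)$ such that $\Re\frac z{z-c}<\beta_2$ on $|z|=r$.

On this circle $y=g/\phi_1=\delta/(w-\beta_2)$ has winding number $-1$. Hence there is an arc on which $\Re y\ge0$ and $\arg y$ decreases by $\pi$. On that arc $\Re w\ge\beta_2$, so
$$\partial_\theta\arg(y\chi)=\Re w-\Re\frac z{z-c}>0.$$
Thus $\arg\chi$ increases by more than $\pi$, which contradicts \eqref{half}.

(b) The function $\tau=\phi_2/\phi_1=\frac{w-\beta_1}{w-\beta_2}$ is analytic on $\overline\D$ and has no zeros on $\T$. For $\eta$ analytic on $\overline\D$, formula \eqref{green2} gives
\begin{equation}\label{ground}
\cE(\phi_i\eta)=\beta_i\|\phi_i\eta\|^2+\int_\D\omega_i|\eta'|^2dA.
\end{equation}
If $\tau$ had no zeros, the choice $i=2$, $\eta=1/\tau$ would give $\beta_1\ge\beta_2$. If it had two, \eqref{div} for $\phi_2$ and \eqref{ground} for $\phi_1$ would give $\delta\ge2$. So $\tau$ has exactly one zero $c$, and \eqref{div1} with \eqref{ground} gives $\delta\ge1/(1-|c|^2)$. Hence
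$$\delta+P_c\ge\frac1{1-|c|^2}+\frac{1-|c|}{1+|c|}\ge1.6>\beta_1.$$

The subharmonic function $|\phi_2/B_c|^2$ is majorized by $\omega_2$, with equality on $\T$. Comparing normal derivatives, we get
$$2\rho_2(\Re W_2-P_c)\ge\Lambda\rho_2=2\rho_2(\beta_2-\Re W_2).$$
Thus $2\Re W_2\ge\beta_2+P_c>2\beta_1$ on $\T$.

At a point of $\T$ where $\tau\in(0,1)$, the value $w$ is real and less than $\beta_1$. So $\Re Dw<0$ by \eqref{ric}, and
$$\partial_\theta\Im\tau=-\frac{\delta\Re Dw}{(w-\beta_2)^2}>0.$$
The curve $\tau(\T)$ therefore crosses $(0,1)$ only upwards, and its winding number about $t$ does not increase as $t$ goes from $0$ to $1$. Hence $\tau=t$ has at most one solution in $\D$ for $t<1$ close to $1$.

On the other hand, every zero of $g$ in $\overline\D$ produces such a solution nearby. Indeed $\tau=1$ at that zero, and $D\tau=\delta>0$ there if it lies on $\T$.
\end{proof}

We turn to functions with one zero. Let $\kappa\ge1$, $0<a<1$ and $x=a^2$. Let $J=D+\kappa T_{P_a}$ on $H^2$, where $T_{P_a}$ is the Toeplitz operator. It is self-adjoint and positive, with compact resolvent.

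\begin{lemma}\label{family}
The eigenvalues of $J$ are the real zeros of $G_\kappa(\cdot,x)$. They are simple, and consecutive ones differ by at least $1$. Suppose that the first two satisfy $\beta_1<1.6$ and $\delta<2$. Then there is $f$, analytic on $\overline\D$ with a single simple zero, such that $g=f^{\kappa+1}$ has $V+(\mu-b)^2=\delta^2/4$ on $\T$.
\end{lemma}

\begin{proof}
We have $\langle Jz\psi,z\psi\rangle=\langle J\psi,\psi\rangle+\|\psi\|^2$, and $zH^2$ has codimension one. The min-max principle gives the gap, as in \cite{GK}.

On $\T$, $P_a=DB_a/B_a=\frac a{z-a}+\frac1{1-az}$. So $J\psi=\beta\psi$ means that $\phi=B_a^\kappa\psi$ satisfies $(D-\beta)\phi=\psi(a)F$, where
$$F=\kappa a\,\frac{B_a^\kappa}{z-a}.$$
A nonzero solution has $\psi(a)\neq0$, and we normalize $\psi(a)=1$. Then
\begin{equation}\label{rep}
\phi(z)=\int_a^z(z/\xi)^\beta F(\xi)\,\frac{d\xi}\xi.
\end{equation}
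Conversely, \eqref{rep} defines an eigenfunction, with $\psi$ analytic on $\overline\D$, exactly when it is analytic at $0$. This means that
$$\frac1{\Gamma(-\beta)}\int_0^1t^{-\beta-1}(1-t)^{\kappa-1}(1-xt)^{-\kappa}dt,$$
continued analytically in $\beta$, vanishes; for integer $\beta\ge0$ this is the absence of a logarithmic term. By Euler's formula the expression equals $\Gamma(\kappa)G_\kappa(\beta,x)$.

Let $\psi_1,\psi_2$ be the first two eigenfunctions, $\phi_i=B_a^\kappa\psi_i$ and $g=\phi_2-\phi_1$. This agrees with our earlier notation. We have $\psi_i(0)=\kappa/\beta_i$. On $\T$, the function $\overline F\phi_i=\kappa az\psi_i/(1-az)$ is analytic, vanishes at $0$ and has imaginary part $\frac12\partial_\theta\rho_i$. Hence
\begin{equation}\label{Ai}
A_i=\frac{\kappa az\psi_i}{1-az},
\end{equation}
and $g$ is stationary, with a zero of order $\kappa+1$ at $a$.

The function $\psi_1$ has no zeros in $\D$, because dividing by a Blaschke factor would lower its Rayleigh quotient. By Lemma \ref{count}(b), $g$ has no other zeros in $\overline\D$, so $g=f^{\kappa+1}$. Finally,
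$$\|(D-b)g\|^2-\tfrac{\delta^2}4\|g\|^2=\delta^2\Re\langle\psi_1,\psi_2\rangle=0.\qedhere$$
\end{proof}

Keep this notation, and put $n_i=\|\psi_i\|^2$ and $n=n_1+n_2$. On the real axis \eqref{Ai} gives $\omega_i'(t)=-2\kappa a\psi_i(t)/(1-at)$. First-order perturbation theory therefore yields
\begin{equation}\label{pert}
n_i\partial_\kappa\beta_i=\omega_i(a),\qquad n_i\partial_a\beta_i=\kappa\omega_i'(a)=-\frac{2\kappa^2a}{1-x}.
\end{equation}
As $x\to0$, $(\beta_1,\beta_2)\to(\kappa,\kappa+1)$. As $x\to1$, $(\beta_1,\beta_2)\to(0,1)$, because $G_\kappa\sim\log\frac1{1-x}/(\Gamma(\kappa)\Gamma(-\beta))$ for noninteger $\beta$. So $b$ decreases from $\kappa+\frac12$ to $\frac12$, and we may write
$$\delta^2/4=L(\kappa,b),\qquad\tfrac12<b<\kappa+\tfrac12.$$
From \eqref{pert},
\begin{equation}\label{dL}
\partial_\kappa L=2H(a)/n,\qquad\partial_bL=-2H(0)/n.
\end{equation}

\begin{lemma}\label{num}
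We have $L(\kappa,b)\ge\ell_5(b)$ for $\frac12<b\le1.28$, and $L(\kappa,b)\ge0.57^2$ for $1.28\le b\le\kappa+0.28$.
\end{lemma}

\begin{proof}
By \eqref{rep}, $\psi_i>0$ on $[0,1]$, and $\psi_2-\psi_1$ has the sign of $t-a$. Moreover
\begin{equation}\label{dH}
H'(t)=-\frac{\delta\kappa a(\psi_2-\psi_1)(t)}{1-at},\qquad H(1)=\frac\delta2\big(\psi_2(1)^2-\psi_1(1)^2\big).
\end{equation}
Hence $H(a)>H(0)$ and $H(a)>H(1)>0$. By \eqref{dL}, $L$ increases in the directions $(1,1)$ and $(1,0)$. So it suffices to treat $\kappa=1$. Then $\beta_1<1$ and $\beta_2<2$, and the function $g=\sum g_mz^m$ of Lemma \ref{family} is a square.

Let $0<\alpha_1<1<\alpha_2<2$, and suppose that for some $t\in(0,1)$
$$K=\sum_{m\ge0}\frac{t^m}{(m-\alpha_1)(m-\alpha_2)}\le0.$$
We claim that
\begin{equation}\label{pair}
\sum_{m\ge0}(m-\alpha_1)(m-\alpha_2)|g_m|^2\ge0.
\end{equation}
Otherwise the Cauchy--Schwarz inequality gives $|g-g_1z|<|g_1z|$ on $|z|^2=t$. By Rouch\'e's theorem $g$ then has exactly one zero inside, which is impossible for a square.

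Summing the terms with $m\le10$ and bounding the rest by a geometric series, we find:
$$\begin{array}{c|cccc}
(\alpha_1,\alpha_2)&(0.30,1.36)&(0.42,1.52)&(0.56,1.69)&(0.71,1.85)\\ \hline
t&0.9&0.8&0.6&0.4\\
K<&-0.02&-0.01&-0.01&-0.005
\end{array}$$
Inequality \eqref{pair} also holds trivially for $(0,1)$, and it is affine in $(\frac{\alpha_1+\alpha_2}2,\alpha_1\alpha_2)$. Hence $L(1,b)\ge b^2-\Pi(b)$, where $\Pi$ is the piecewise linear function with vertices
$$(0.5,0),\quad(0.83,0.408),\quad(0.97,0.6384),\quad(1.125,0.9464),\quad(1.28,1.3135).$$

On the first segment, $\Pi(b)\le\frac54(b-\frac12)\le\frac54(b-\frac14)^2$. The last four vertices lie at least $0.009$ below this parabola, while its chords between their abscissae exceed it by less than $0.008$. So $\Pi\le\frac54(b-\frac14)^2$ throughout, which is the first claim. The last vertex gives $L(1,1.28)\ge0.57^2$.
\end{proof}

\begin{lemma}\label{trans}
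Let $5\le p\le5.6$ and $\kappa=\frac p2-1$. If $L(\kappa,b)=\ell_p(b)$, then $\ell_p(b)-L(\frac p2-1,b)$ has a positive derivative in $p$.
\end{lemma}

\begin{proof}
At such a point $\partial_p\ell_p=\frac{(b-1/4)^2}{(p-1)^2}=\frac{\beta_1\beta_2}{p(p-1)}$. By \eqref{dL}, we must show that this exceeds $H(a)/n$.

We first locate the point. We have $\delta^2\le p/4$, so $\delta<1.184$. For $b\ge\kappa$ we have $\ell_p(b)\le\ell_p(\kappa)<0.32$. Lemma \ref{num} and $L\ge\frac14$ therefore force $b<\kappa$. Thus $\beta_1<\kappa-\frac12$ and $\beta_2<\kappa+0.6$.

Suppose that $\beta_1\le1$. For $\kappa_0=1/(1-x)$ we have $G_{\kappa_0}(1,x)=0$, so $\beta_1(\kappa_0,x)=1$ by the gap property. Hence $\kappa\le\kappa_0$. Comparing the two quadratic forms gives $\beta_1\ge\kappa/\kappa_0=\kappa(1-x)$, and in particular $x\ge\frac13$.

Suppose that $\beta_1>1$. Then $\delta\ge1.14$ by Lemma \ref{num}, so $\beta_1\le\kappa-0.57$. The terms of degree at least $2$ in the series for $G_\kappa(\beta_1,x)$ are positive, and so
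$$x\ge\frac1{\beta_1}-\frac1\kappa\ge\frac{0.57}{\kappa(\kappa-0.57)}.$$

In both cases $x\ge0.6/(\kappa+0.6)\ge\frac14$, and
$$\beta_2(1-x)\le\kappa,\qquad e_0:=\frac{1-a}{1+a}\le\frac{\min(1,\beta_1)}3.$$

On $[a,1]$ use the variable $s=B_a(t)$. The eigenvalue equation becomes
$$s\psi_i'+(\kappa-\beta_ie)\psi_i=\frac{\kappa a}{a+s},\qquad e=\frac{s(1-x)}{(a+s)(1+as)}\le e_0.$$
The constant $1$ is a supersolution, so $\psi_i\le1$. The difference $d=\psi_2-\psi_1$ satisfies $sd'+(\kappa-\beta_1e)d=\delta e\psi_2$. Hence
$$d\le\frac{\delta e_0}{\kappa-\beta_1e_0}\le\frac{\delta\beta_1}{2\kappa+\frac12}.$$
By \eqref{dH}, together with $a\ge\frac12$ and $\kappa\ge\frac32$,
$$H(a)\le\delta^2\beta_1\,\frac{1+\kappa\log(1+a)}{2\kappa+\frac12}\le0.92\,\delta^2a\beta_1.$$

Finally, $(D-\delta)(\phi_2\bar\phi_1)=\bar A_1-A_2$ on $\T$. Comparing the coefficients of $z$ and using \eqref{Ai}, we get
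$$\frac{\kappa^2a}{\beta_2}=(\delta-1)\langle\psi_2,z\psi_1\rangle\le(\delta-1)\frac n2.$$
Therefore
$$\frac{H(a)}n\cdot\frac{p(p-1)}{\beta_1\beta_2}\le0.92\,(\delta-1)\frac{p^2(p-1)}{2(p-2)^2}\le0.92\cdot0.184\cdot5.6<1.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem 1]
By Lemma \ref{easy} we may assume that $4<p\le5.6$. We first show that $p$ is good if and only if \eqref{crit} holds.

If \eqref{crit} fails for some $x$, then \eqref{range} applies. Lemma \ref{family} gives a function with $V+(\mu-b)^2<\ell_p(b)$, so $p$ is not good.

Conversely, suppose that $p$ is not good, and take $g=f^\nu$ from Lemma \ref{reg}. By \eqref{range} and Lemma \ref{count}, $\phi_1$ has no extra zeros and $g$ vanishes at no more than one point of $\overline\D$. If $g$ had no zero in $\D$, then \eqref{refl} would extend $F$ to an entire function vanishing at infinity, whereas $F\not\equiv0$. After a rotation we therefore have $g=B_a^{m\nu}O$, with $0<a<1$, an integer $m\geq1$, and $O$ analytic and zero-free on $\overline\D$.

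The function $F/B_a^{m\nu}$ equals $\overline{k/(\delta O)}$ on $\T$. So it is rational, and its only pole is at $a$, of order at most $2$. It vanishes at $\infty$, and to order at least $m$ at $1/a$. Hence $m=1$, and $F$ is a multiple of $B_a^\kappa/(z-a)$.

It follows that $\psi_i=\phi_i/B_a^\kappa$ are eigenfunctions of $J$ with eigenvalues $\beta_i$. As $\psi_1$ is zero-free, \eqref{ground} shows that $\beta_1$ is the lowest eigenvalue. Since $\delta<2$, the gap property shows that $\beta_2$ is the next one. Thus \eqref{crit} fails for $x=a^2$.

So $p$ fails to be good exactly when $L(\kappa,b)<\ell_p(b)$ for some $b$. This does not happen for $p\le5$. Indeed, Lemma \ref{num} covers $b\le\kappa+0.28$, because $\ell_p\le\ell_5\le\frac5{16}<0.57^2$; for larger $b$ we have $\ell_p(b)<\frac14\le L$.

For fixed $b$, the inequality $L<\ell_p$ is an open condition on $p$. By Lemma \ref{trans} it persists as $p$ increases in $[5,5.6]$. Together with Lemma \ref{easy}, this shows that the exponents which are not good form a half-line $(p_*,\infty)$, with $5\le p_*<5.56$.
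\end{proof}

\textbf{Remark}. An approximate evaluation of the zeros of $G_\kappa$ gives $p_*\approx5.43$, with equality in \eqref{crit} near $x=0.89$. We have not certified these digits, and the proof does not use them. For $1\le p\le p_*$, slice integration and Minkowski's inequality extend the convexity to spherical means of holomorphic functions in the unit ball of $\mathbb C^d$.

\end{document}
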